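\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\hX{\widehat{X}}
\def\Db{\mathrm{D}^b}
\def\abs#1{\lvert#1\rvert}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Cliff}{Cliff}

\begin{document}

\title[Brill-Noether theory in all ranks]{Brill-Noether theory in all ranks for abelian surfaces and their curves}
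\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many sections, relative to its rank, a semistable sheaf of given slope can have on an arbitrary polarized abelian surface. We also compute the Brill-Noether function of smooth curves on abelian surfaces, in any linear system. Outside explicit gaps, its graph consists of arcs of a parabola and two hyperbolas that depend only on the genus. For the primitive linear system of a generic abelian surface, the total length of the gaps is bounded independently of the genus.

Both results come from an optimal extension of the inequality of Bayer and Li to all Mukai vectors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since Lazarsfeld's work \cite{Laz86}, surfaces with trivial canonical class have been the main source of smooth curves whose special divisors can be controlled. For the primitive linear system of a generic abelian surface, the theory in rank one is due to Knutsen, Lelli-Chiesa and Mongardi \cite{KLM} and to Bayer and Li \cite{BL}. In higher rank, even the first question is open for most curves: how many sections can a semistable bundle of given slope have? We answer it for curves in arbitrary linear systems on abelian surfaces, outside explicit intervals of slopes, and for sheaves on the surface itself, at every slope.

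Let $C$ be a smooth complex projective curve of genus $g\ge2$. Its \emph{Brill-Noether function} $\Phi_C$ is the least upper semicontinuous function on $\R$ such that
\[ h^0(E)\le \rk E\cdot\Phi_C(\mu(E)) \]
for all semistable bundles $E$ on $C$, where $\mu(E)=\deg E/\rk E$. Its graph bounds the Brill-Noether map of \cite{BGN,BMNO}. It also governs stability conditions on coherent systems \cite{FN,Vil}, and upper bounds for it are a key input in the construction of stability conditions on Calabi-Yau threefolds in \cite{Li19,FKLR}. Serre duality gives $\Phi_C(2g-2-\mu)=\Phi_C(\mu)+g-1-\mu$.

Let $X$ be an abelian surface with an ample class $H$. The dual surface $\hX$ carries a dual polarization $\widehat H$ with $\widehat H^2=H^2$. We write
\[ \epsilon:=\inf_{0\in\Gamma\subset\hX}\frac{\widehat H.\Gamma}{\mult_0\Gamma},\qquad T:=\sqrt{H^2},\qquad e:=\frac{\epsilon}{T}\le1, \]
where $\Gamma$ runs over curves; thus $\epsilon$ is the Seshadri constant of $\widehat H$. When $H$ is the class of a curve $C\subset X$ of genus $g$, we define two open intervals:
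\[ I:=\Bigl\{\mu \colon \mu(2g-2-\mu)>\frac{8(g-1)^2}{\epsilon}\Bigr\},\qquad
J:=\Bigl\{\frac{(4g-4)\mu}{\mu^2-(4g-4)}\colon \mu\in I\Bigr\}. \]
They are non-empty when $\epsilon>8$. If $X$ contains no elliptic curve, then $e^2\ge\frac78$ by \cite[Theorem A.1]{Bau}, so this holds for every $g\ge38$.

\begin{Thm}\label{main1}
Let $C$ be a smooth curve of genus $g\ge 2$ on an abelian surface $X$. Then
\[ \Phi_C(\mu)=\begin{cases}\dfrac{\mu^2}{4g-4}&\text{for }\mu\in I,\\[3mm]
\dfrac12+\sqrt{\dfrac14+\dfrac{\mu^2}{4g-4}}&\text{for }\mu\in J.\end{cases} \]
A semistable bundle of slope $\mu\in I$ attains the bound if and only if it is the restriction of a semihomogeneous bundle on $X$ whose first Chern class is proportional to $C$. That bundle is unique, and such bundles exist for every rational $\mu\in I$.
\end{Thm}

For a bundle $E$ of rank $n$ and slope in $I$, the bound takes the symmetric form
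\[ \sqrt{h^0(E)}+\sqrt{h^1(E)}\le\sqrt{n(g-1)}. \]
If $C$ generates $\NS(X)$, the theorem and Serre duality determine $\Phi_C$ outside four intervals of bounded length; see Section \ref{sect:primitive}.

On the surface there are no gaps. We normalize the slope of a torsion-free sheaf $F$ as $H.c_1(F)/(T\rk F)$. Let $\Phi_{X,H}$ be the least upper semicontinuous function of this slope that bounds $h^0(F)/\rk F$ for all slope-semistable $F$.

\begin{Thm}\label{main2}
For every polarized abelian surface $(X,H)$ and every $m>0$,
\[ \Phi_{X,H}(m)=\max\Bigl\{\frac{m^2}2,\ \frac me,\ \frac12+\sqrt{\frac14+\frac{m^2}2}\Bigr\}. \]
\end{Thm}

Both theorems follow from a statement about Bridgeland-semistable objects of arbitrary class. For $G\in\Db(X)$ put $r=\ch_0(G)$, $x=H.\ch_1(G)/T$ and $\chi=\ch_2(G)$. For $\alpha>0$, let $\sigma_\alpha$ be the stability condition with slope function $\nu_\alpha=(\chi-\frac{\alpha^2}2r)/x$, recalled in Section \ref{sect:background}. Given $\kappa>0$, set $y_s:=\sqrt{\kappa^2+s(s+1)}$ for $s\in\Z_{\ge0}$. Let $P(\kappa)\subset\R^3$ be the closed convex cone generated by
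\[ p_s^-=(y_s,s,s+1),\qquad p_s^+=(y_s,s+1,s),\qquad q=(e,1,1),\qquad (1,0,0). \]

\begin{Thm}\label{main3}
Let $G$ be $\sigma_\alpha$-semistable of finite slope $\nu$, and let $\kappa=2\sqrt{\nu^2+\alpha^2}/\alpha^2$. Then
\[ \Bigl(\sqrt{x^2-2r\chi+\kappa^2\chi^2},\ h^0(G),\ h^1(G)\Bigr)\in P(\kappa). \]
Conversely, fix $\alpha$ and one of the generators $p_s^\pm$, or the generator $q$ if $e<1$. Consider the slopes $\nu$ for which this generator spans an extremal ray of $P(\kappa)$. For a dense set of them, the ray is attained by a $\sigma_\alpha$-semistable object of slope $\nu$.
\end{Thm}

\subsection{Comparison with \cite{BL} and \cite{FL}}
Bayer and Li treat sheaves whose first Chern class generates $\NS(X)$, or more generally has minimal degree, and with $\chi\ne0$. These sheaves stay semistable as $\alpha\to0$, and their inequality is the limit of Theorem \ref{main3} for $\kappa\to\infty$. For other classes it can fail by an order of magnitude: for $C\in\abs{3L}$, the product $h^0\cdot h^1$ for $L|_C$ is quadratic in $g$, while their bound is linear. Other work on abelian surfaces concerns the general sheaf in a moduli space \cite{CNY}, or the codimension of Brill-Noether loci \cite{Chi}. The problem solved by Theorem \ref{main2} was studied for the projective plane in \cite{CHR}.

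The function $\Phi_C$ is understood for slopes below $2$ on all curves \cite{BGN,Mer}, and for special curves such as hyperelliptic ones \cite{BMNO}. The closest predecessor of Theorem \ref{main1} is the work of Feyzbakhsh and Li \cite{FL}. For the primitive linear system of a generic K3 surface, they prove a quadratic upper bound for $\Phi_C$ and compute higher rank Clifford indices. We know of no earlier curves of large Clifford index for which $\Phi_C$ has been computed on an interval around $g-1$.

As an example, let $C$ generate $\NS(X)$, with $g=201$. Then $\epsilon=20$, and so $J\approx(2.27,\,29.27)$ and $I\approx(45.08,\,354.92)$. The table gives rounded values of $\lambda=h^0/\rk$. Its first row solves $\lambda(\lambda-\mu+g-1)=g-1$, which is the prediction of the Brill-Noether number.

\begin{center}
\begin{tabular}{|l||c|c|c|c|c|c|}\hline
slope $\mu$ & 10 & 20 & 50 & 100 & 150 & 200\\\hline\hline
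expected & 1.05 & 1.10 & 1.32 & 1.96 & 3.72 & 14.14\\\hline
Theorem \ref{main1} & 1.11 & 1.37 & 3.13 & 12.5 & 28.13 & 50\\\hline
Clifford's bound & 6 & 11 & 26 & 51 & 76 & 101\\\hline
\end{tabular}
\end{center}

\subsection{Proof strategy}
Following Feyzbakhsh \cite{Fey} and \cite{FL}, we filter an object by its Harder-Narasimhan factors in the limit $\alpha\to0$, and bound the sections of each factor. For factors with $\chi\ne0$ we use the induction of \cite{BL}. A factor with $\chi=0$ is the Fourier-Mukai transform of a sheaf on a curve in $\hX$, which explains the appearance of the Seshadri constant.

The bound for each factor involves its rank, and we have no useful control over the individual ranks. The new step is to leave them unestimated. Semistability controls their partial sums, and the coefficients with which they enter can be chosen monotone along the filtration. Summation by parts then eliminates the ranks, and the resulting inequality is sharp.

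The inequality also proves the existence statements: an object on an extremal ray of $P(\kappa)$ cannot be destabilized along a wall. Finally, Butler's lemma on kernel bundles \cite{But} turns the parabola of Theorem \ref{main1} into the hyperbola.

\subsection{Related questions}
Between $J$ and $I$, and in the short interval between $2$ and $J$, we only obtain the upper bound of Proposition \ref{prop:psi}. The first gap is unavoidable, since $\Phi_C$ can exceed both conics there; see Remark \ref{rem:gap}. Our existence results allow the rank to be large. We do not decide the non-emptiness of each individual Brill-Noether locus, nor compute its dimension, as is done in \cite{BL} for minimal degree.

\section{Background: stability conditions, Fourier-Mukai transform}\label{sect:background}

\subsection{Review: stability conditions}
Let $\cA\subset\Db(X)$ be the tilt of the category of coherent sheaves at slope $0$. Its objects are the complexes $G$ with cohomology in degrees $-1$ and $0$, such that $\cH^{-1}(G)$ is torsion-free with Harder-Narasimhan slopes $\le0$, and $\cH^0(G)$ has Harder-Narasimhan slopes $>0$. Torsion sheaves have slope $+\infty$. The stability condition $\sigma_\alpha$ has heart $\cA$ and central charge
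\[ Z_\alpha=-\chi+\tfrac{\alpha^2}2r+i\alpha x. \]
We put $D(G):=x^2-2r\chi$, and call $(r,x,\chi)$ the class of $G$.

The following facts are standard. See \cite[Sections 6, 7, 9, 14, 15]{Bri} and \cite[Sections 2--4, Appendices]{BMS}, together with \cite{Huy} for the simple objects and \cite{Mac} for the shape of the walls.

\begin{Prop}\label{prop:standard}
\begin{enumerate}
\item\label{st:heart} The category $\cA$ is noetherian. The function $x$ takes values in $\frac1T\Z_{\ge0}$ on $\cA$, and objects with $x=0$ have $\chi\ge0$. For $L\in\Pic^0(X)$, the object $L[1]$ is simple in $\cA$.
\item\label{st:bog} Every $\sigma_\alpha$-semistable object satisfies $D\ge0$. If $D=0$, it is semistable for all $\alpha$.
\item\label{st:wall} Suppose that $G$ is semistable for $\alpha_1$ but not for $\alpha_2$. Then for some $\alpha_0\ne\alpha_2$ in the closed interval between them, $G$ is $\sigma_{\alpha_0}$-semistable and has a subobject of the same phase whose class is not proportional to that of $G$.
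\item\label{st:ends} Let $G\in\cA$ be $\sigma_\alpha$-semistable of finite slope $\nu$. Define $m,m'>0$ by
\begin{equation}\label{eq:ends} m-m'=2\nu,\qquad mm'=\alpha^2. \end{equation}
Then all slopes of $\cH^0(G)$ are $\ge m$, and all slopes of $\cH^{-1}(G)$ are $\le-m'$.
\item\label{st:large} Slope-stable torsion-free sheaves of positive slope, and semistable sheaves of pure dimension one, are $\sigma_\alpha$-semistable for $\alpha\gg0$. An object of $\cA$ of positive rank that is $\sigma_\alpha$-semistable for all $\alpha\gg0$ is a slope-semistable torsion-free sheaf.
\end{enumerate}
\end{Prop}

In part (\ref{st:ends}), the numbers $-m'$ and $m$ are the endpoints of the semicircular numerical wall for $G$ through $\sigma_\alpha$; the object $G$ stays semistable along this wall.

We call $G\in\cA$ \emph{pure} if all its non-zero subobjects have $x>0$. Since $\cO_X[1]\in\cA$, Serre duality gives $H^i(G)=0$ for $\abs{i}>1$ and all $G\in\cA$. If $G$ is pure, then also $H^{-1}(G)=\Hom(\cO_X[1],G)=0$, so that
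\[ h^0(G)-h^1(G)=\chi. \]

\subsection{The dual surface and semihomogeneous bundles}
Let $\Psi\colon\Db(\hX)\to\Db(X)$ be the Fourier-Mukai transform given by the Poincar\'e bundle, followed by the shift $[1]$. We use the polarization $\widehat H$ on $\hX$. Then $\Psi$ acts on classes by $(r,x,\chi)\mapsto(-\chi,x,-r)$, and $\Psi(\C_0)=\cO_X[1]$. For a sheaf $N$ on $\hX$ we therefore have $H^1(\Psi N)=\Ext^2(\C_0,N)=N\otimes\C_0$. In other words,
\begin{equation}\label{eq:gens} h^1(\Psi N)\text{ is the minimal number of generators of $N$ at $0$.} \end{equation}

\begin{Prop}\label{prop:FM}
The functor $\Psi$ identifies the hearts $\cA$ of $\hX$ and $X$, and it identifies $\sigma_{2/\alpha}$-semistability with $\sigma_\alpha$-semistability. The shifted derived dual $G\mapsto G^\vee[1]$ preserves $\sigma_\alpha$-semistable objects of finite slope.
\end{Prop}
\begin{proof}
This is well known. A stability condition for which all skyscraper sheaves are stable of phase one is determined by its central charge \cite[Sections 10 and 15]{Bri}. The pull-back of $\sigma_\alpha$ along $\Psi$ has this property by Proposition \ref{prop:standard}(\ref{st:heart}), and $Z_\alpha\circ\Psi=\frac{\alpha^2}2Z_{2/\alpha}$. The same argument applies to the dual, which replaces a phase $\phi$ by $1-\phi$.
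\end{proof}

By \cite{Muk}, the semihomogeneous bundles on an abelian surface are the slope-semistable bundles with $c_1^2=2r\chi$. For every class in $\NS(X)_\Q$ there is a slope-stable one with $c_1/r$ equal to this class. After pull-back by an isogeny, a semihomogeneous bundle becomes an iterated extension of algebraically equivalent line bundles. In particular, its restriction to any smooth curve is semistable.

\section{The first wall}

We now put the three notions of semistability from the introduction into a common form. Given real numbers $A>0$ and $B\ge0$, we set
\[ \kappa:=A+B,\qquad \xi:=x-(A-B)\chi,\qquad w:=r-(A-B)x-2AB\chi. \]
A direct computation gives
\begin{equation}\label{eq:identity}
\xi-\kappa\chi=x-2A\chi,\qquad \xi+\kappa\chi=x+2B\chi,\qquad D=\xi^2-\kappa^2\chi^2-2w\chi.
\end{equation}

\begin{Def}
A non-zero object $G\in\cA$ is \emph{of type $(A,B)$} if it is pure, $w(G)=0$, and $w(F)\ge0$ for all subobjects $F\subset G$.
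\end{Def}

\begin{Lem}\label{lem:types}
\begin{enumerate}
\item\label{ty:bridgeland} A $\sigma_\alpha$-semistable object of finite slope $\nu$ is of type $(\frac1m,\frac1{m'})$, with $m,m'$ as in \eqref{eq:ends}. In this case $\kappa=2\sqrt{\nu^2+\alpha^2}/\alpha^2$.
\item\label{ty:slope} A slope-semistable torsion-free sheaf of slope $m>0$ is of type $(\frac1m,0)$.
\end{enumerate}
\end{Lem}
\begin{proof}
In the first case, purity is clear and $w(F)=\frac2{\alpha^2}\,x(F)\,(\nu-\nu_\alpha(F))$.

In the second case, a subobject $F\subset G$ is a sheaf. It is an extension of a subsheaf $F'\subset G$ by a torsion-free sheaf with $x\le0$. Hence $x(F)\le x(F')\le m\,r(F)$. If $x(F)=0$, then $F$ is both zero-dimensional and torsion-free, so $F=0$.
\end{proof}

For bundles on a curve, we use the bound on the first wall from \cite{FL,Li19}. We include the short argument.

\begin{Prop}\label{prop:firstwall}
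Let $i\colon C\hookrightarrow X$ be a smooth curve of class $H$, and let $E$ be a semistable bundle on $C$ of rank $n$ and slope $0<\mu<2g-2$. Put $m=\mu/T$ and $m'=T-m$. Then $i_*E$ has class $\bigl(0,\,nT,\,nT\frac{m-m'}2\bigr)$, and it is $\sigma_\alpha$-semistable for $\alpha^2=mm'$. In particular, it is of type $(\frac1m,\frac1{m'})$.
\end{Prop}
\begin{proof}
The class is given by Riemann-Roch, since $T^2=2g-2$. The object $i_*E$ is semistable for large $\alpha$. If the claim fails, then for some $\alpha_0>\sqrt{mm'}$ it is semistable and has a subobject $F$ of the same phase and of non-proportional class. Then $F$ is a sheaf of positive rank. The kernel $K$ of the map of sheaves $F\to i_*E$ equals $\cH^{-1}(i_*E/F)$, so it is torsion-free.

Let $m_0,m_0'$ be given by \eqref{eq:ends} for $\alpha_0$. Then $m_0-m_0'=m-m'$ and $m_0m_0'>mm'$, so $m_0+m_0'>T$. Let $\bar F$ be the quotient of $F$ by its torsion. Multiplication by the equation of $C$ maps $F(-C)$ into $K$, and so induces an inclusion $\bar F(-C)\subset K$ of sheaves of equal rank. Comparing slopes by Proposition \ref{prop:standard}(\ref{st:ends}) gives $m_0-T\le-m_0'$, a contradiction.
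\end{proof}

\section{Main proof}

The aim of this section is to prove Theorem \ref{thm:technical}, which bounds the cohomology of any object of type $(A,B)$, and to show that it is sharp. We begin with the limit $\alpha\to0$.

\begin{Def}
A non-zero pure object $G\in\cA$ is \emph{limit semistable} if $\tau(F)\le\tau(G)$ for all non-zero subobjects $F\subset G$, where $\tau:=\chi/x$.
\end{Def}

Filtrations of the following kind are also used in \cite{Li19,LR}.

\begin{Lem}\label{lem:HN}
Every pure object has a filtration with limit semistable factors $G_1,\dots,G_l$ satisfying $\tau(G_1)>\dots>\tau(G_l)$.
\end{Lem}
\begin{proof}
Since $G$ is pure, $\nu_1$ is bounded above on its subobjects, say by $M$. A $\sigma_1$-Harder-Narasimhan factor of a subobject satisfies $\chi\le Mx+\frac r2$ and $2r\chi\le x^2$. It therefore has $\tau\le\max\{1,M+\frac14\}$. So $\tau$ is bounded above on subobjects of $G$. It attains its maximum, because $\chi$ is an integer and $x$ takes finitely many values.

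Choose $G_1$ maximal among the subobjects on which $\tau$ is largest. A non-zero subobject of $G/G_1$ with $x=0$, or with $\tau\ge\tau(G_1)$, would have a preimage contradicting this choice. We conclude by induction on $x$.
\end{proof}

\begin{Lem}\label{lem:bog}
A limit semistable object satisfies $D\ge0$.
\end{Lem}
\begin{proof}
We may assume $\tau=\tau(G)\ne0$. Let $M$ be as above. For $\alpha<1$, every non-zero subobject $F$ satisfies
\[ \nu_\alpha(F)=(1-\alpha^2)\tau(F)+\alpha^2\nu_1(F)\le(1-\alpha^2)\tau+\alpha^2M. \]
Let $(r_j,x_j,\chi_j)$ and $\nu^{(j)}$ be the classes and slopes of the $\sigma_\alpha$-Harder-Narasimhan factors of $G$. The $\nu^{(j)}$ obey the same upper bound, and their average with weights $x_j\ge\frac1T$ tends to $\tau$ as $\alpha\to0$. Hence they all tend to $\tau$. Now
\[ x_j^2\ge2r_j\chi_j=2r_jx_j\nu^{(j)}+\alpha^2r_j^2\ge 2r_jx_j\nu^{(j)}, \]
so $x_j\tau/\nu^{(j)}\ge2r_j\tau$ for small $\alpha$. Summing over $j$ and passing to the limit gives $x\ge2r\tau$.
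\end{proof}

The next lemma is the inequality of Bayer and Li. Its proof is their induction \cite[Section 4]{BL}, which applies to every limit semistable object.

\begin{Lem}\label{lem:BL}
Let $G$ be limit semistable with $\chi\ne0$, and let $h(G):=\min\{h^0(G),h^1(G)\}$. Then for every integer $s\ge1$,
\[ h(G)\le\frac{D(G)}{2s\abs\chi}+\frac{s-1}2\abs\chi. \]
\end{Lem}
\begin{proof}
We construct a limit semistable object $G'$ with the same $x$ and $\chi$ such that
\begin{equation}\label{eq:step} D(G')=D(G)-2\abs\chi h(G),\qquad h(G')\ge h(G)-\abs\chi. \end{equation}
Repeating this $s$ times and applying Lemma \ref{lem:bog} gives $D(G)\ge2\abs\chi\bigl(s\,h(G)-\binom s2\abs\chi\bigr)$, as required. Write $h=h(G)$.

If $\chi>0$, then $h=h^1(G)=\dim\Hom(G,\cO_X[1])$. The canonical map $G\to\cO_X[1]^{\oplus h}$ is surjective, because $\cO_X[1]$ is simple. Its kernel $G'$ is limit semistable of rank $r+h$. Since $H^{-1}(G)=0$, the long exact sequence gives $h^0(G')\ge h$. This proves \eqref{eq:step}.

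If $\chi<0$, then $h=h^0(G)=\dim\Ext^1(\cO_X[1],G)$. Consider the universal extension
\[ 0\to G\to G'\to\cO_X[1]^{\oplus h}\to0. \]
A subobject of $G'$ with $x=0$ meets $G$ trivially, so it is a sum of copies of $\cO_X[1]$. It is then zero by universality. Every subobject $F\subset G'$ has the same $x$ and $\chi$ as $F\cap G$. Hence $G'$ is limit semistable, of rank $r-h$. Since $H^2(G)=0$, we have $h^1(G')\ge h$, and \eqref{eq:step} follows again.
\end{proof}

\begin{Lem}\label{lem:seshadri}
If $G$ is limit semistable with $\chi=0$, then $h^0(G)=h^1(G)\le x/e$.
\end{Lem}
\begin{proof}
Write $G=\Psi N$. The subobject $\Psi(\cH^{-1}(N)[1])\subset G$ has Euler characteristic $\rk\cH^{-1}(N)$, so limit semistability forces $\cH^{-1}(N)=0$. Thus $N$ is a sheaf of rank zero. It has no zero-dimensional subsheaf, because $G$ is pure.

By \eqref{eq:gens}, the minimal free resolution of $N$ at $0$ is therefore a square matrix of size $h^1(G)$ with entries in the maximal ideal. So the Fitting support of $N$ has multiplicity at least $h^1(G)$ at $0$. Its degree with respect to $\widehat H$ is $Tx$, and hence $Tx\ge\epsilon\,h^1(G)$.
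\end{proof}

We need three properties of the cone.

\begin{Lem}\label{lem:cone}
\begin{enumerate}
\item\label{co:down} If $(\xi,a,b)\in P(\kappa)$ and $0\le j\le\min\{a,b\}$, then $(\xi,a-j,b-j)\in P(\kappa)$.
\item\label{co:linear} Let $c:=\min\{2\kappa,\,e,\,y_1-y_0\}$. Then $c\,a\le\xi+\kappa(a-b)$ for all $(\xi,a,b)\in P(\kappa)$.
\item\label{co:extremal} For $s\ge1$, the vectors $p_s^\pm$ span extremal rays if and only if $y_s-y_{s-1}<e$. If $e<1$, then $q$ spans an extremal ray if and only if $e<2\kappa$. Both conditions persist when $\kappa$ increases.
\end{enumerate}
\end{Lem}
\begin{proof}
The inequality $\xi\ge\kappa\abs{a-b}$ holds for the generators, and hence on $P(\kappa)$. This gives (\ref{co:down}) for $j=\min\{a,b\}$, and the general case follows by convexity.

For (\ref{co:linear}) it suffices to check the generators. As $c\le2\kappa$ and $c\le e$, we only need $y_s\ge\kappa+sc$ for $s\ge1$. This is equivalent to $2\kappa c+sc^2\le s+1$. It holds for $s=1$ by the definition of $c$, and then for all $s$ because $c\le1$.

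We turn to (\ref{co:extremal}). If $y_s-y_{s-1}\ge e$, then $p_s^\pm$ is the sum of $p_{s-1}^\pm$, $q$ and a non-negative multiple of $(1,0,0)$. If $e\ge2\kappa$, then $q$ is the sum of $p_0^+$, $p_0^-$ and such a multiple. For the converse, note that
\begin{equation}\label{eq:ys} y_s^2=(s+\tfrac12)^2+\kappa^2-\tfrac14,\qquad y_s-y_{s-1}=\frac{2s}{y_s+y_{s-1}}. \end{equation}
The rays of the generators accumulate only at $(1,1,1)$. So it is enough to find a linear form that vanishes on the given generator and is positive on the other generators and on $(1,1,1)$.

Suppose $y_s-y_{s-1}<e$. Then $\kappa>\frac12$ by \eqref{eq:ys}, so the sequence $y_j$ is strictly convex and $y_j>j+\frac12$. Choose $\gamma$ with $y_s-y_{s-1}<\gamma<\min\{e,\,y_{s+1}-y_s\}$, and consider
\[ \xi+y_s(a-b)-\gamma\bigl((s+1)a-sb\bigr). \]
Its value on $p_j^-$ is $y_j-y_s-\gamma(j-s)$, and its value on $p_j^+$ is $y_j+y_s-\gamma(j+s+1)$. On $q$ and $(1,1,1)$ it takes the values $e-\gamma$ and $1-\gamma$. This settles $p_s^-$, and $p_s^+$ is symmetric. If $e<\min\{1,2\kappa\}$, then the form $\xi-\frac e2(a+b)$ works for $q$, because $y_j\ge\min\{1,2\kappa\}(j+\frac12)$. The last assertion follows from \eqref{eq:ys}.
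\end{proof}

\begin{Thm}\label{thm:technical}
If $G$ is of type $(A,B)$, then $p(G):=\bigl(\xi(G),h^0(G),h^1(G)\bigr)$ lies in $P(\kappa)$.
\end{Thm}
\begin{proof}
Let $G_1,\dots,G_l$ be the factors given by Lemma \ref{lem:HN}; a subscript $i$ refers to the invariants of $G_i$. The steps of the filtration are subobjects of $G$. Hence the partial sums $W_i:=w_1+\dots+w_i$ satisfy
\begin{equation}\label{eq:partial} W_i\ge0\ \text{ for all $i$},\qquad W_l=0. \end{equation}

We first show that $\xi_i\ge\kappa\abs{\chi_i}$. By \eqref{eq:identity}, this means $2A\tau_i\le1$ and $2B\tau_i\ge-1$. Since the $\tau_i$ decrease, it suffices to prove the first inequality for $i=1$ when $\chi_1>0$, and the second for $i=l$ when $\chi_l<0$. In both cases $w_i\chi_i\ge0$ by \eqref{eq:partial}. Lemma \ref{lem:bog} and \eqref{eq:identity} then give $(1-2A\tau_i)(1+2B\tau_i)\ge0$, which proves the claim.

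Next we attach to each factor a vector $(\xi_i,a_i,b_i)\in P(\kappa)$ with $a_i-b_i=\chi_i$, and a number $\theta_i$, such that
\begin{equation}\label{eq:factor} h^0(G_i)\le a_i-\theta_iw_i. \end{equation}
If $\chi_i=0$, we take $a_i=b_i=\xi_i/e$ and $\theta_i=0$, and apply Lemma \ref{lem:seshadri}. If $\chi_i\ne0$, put $z_i:=\xi_i/\abs{\chi_i}\ge y_0$, and let $s_i\ge1$ be the integer with $y_{s_i-1}\le z_i<y_{s_i}$. Define
\[ f_s(z):=\frac{z^2-\kappa^2}{2s}+\frac{s-1}2,\qquad \min\{a_i,b_i\}:=\abs{\chi_i}\,f_{s_i}(z_i),\qquad \theta_i:=\frac{\operatorname{sign}\chi_i}{s_i}. \]
After substituting \eqref{eq:identity} for $D(G_i)$, Lemma \ref{lem:BL} with $s=s_i$ becomes \eqref{eq:factor}. The function $f_s$ is convex and increasing for $z>0$, with $f_s(y_{s-1})=s-1$ and $f_s(y_s)=s$. So $f_{s_i}(z_i)$ is non-negative, and at most the linear interpolation of these two values. Lemma \ref{lem:cone}(\ref{co:down}), applied to a point of the segment from $p^\pm_{s_i-1}$ to $p^\pm_{s_i}$, shows that $(\xi_i,a_i,b_i)\in P(\kappa)$.

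The main point is that
\begin{equation}\label{eq:monotone} \theta_1\ge\theta_2\ge\dots\ge\theta_l. \end{equation}
As long as $\tau_i>0$, the numbers $z_i=1/\tau_i-(A-B)$ increase with $i$. So $s_i$ does not decrease, and $\theta_i=1/s_i$ does not increase. Once $\tau_i<0$, the numbers $z_i=1/\abs{\tau_i}+(A-B)$ decrease with $i$. So $s_i$ does not increase, and neither does $\theta_i=-1/s_i$. Since $\theta_i$ has the sign of $\tau_i$, this proves \eqref{eq:monotone}.

Summation by parts, together with \eqref{eq:partial} and \eqref{eq:monotone}, now gives
\begin{equation}\label{eq:abel}
h^0(G)\le\sum_{i=1}^l(a_i-\theta_iw_i)=\sum_{i=1}^la_i-\sum_{i=1}^{l-1}(\theta_i-\theta_{i+1})W_i\le\sum_{i=1}^la_i.
\end{equation}
The vector $\sum_i(\xi_i,a_i,b_i)$ lies in $P(\kappa)$, and $\sum_i(a_i-b_i)=h^0(G)-h^1(G)$. We conclude by Lemma \ref{lem:cone}(\ref{co:down}).
\end{proof}

We now construct the extremal objects. They are the transforms of two kinds of sheaves $N$ on $\hX$.

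For the first kind, let $U$ be a slope-stable semihomogeneous bundle on $\hX$ of rank $k$, with $c_1(U)$ proportional to $\widehat H$. Its slope $t$ can be any element of $T\cdot\Q_{>0}$. Let $\mathfrak m$ be the ideal sheaf of $0$, and put $N=\mathfrak m^s\otimes U$ for some $s\ge0$. By \eqref{eq:gens}, the object $G=\Psi N$ satisfies
\begin{equation}\label{eq:first}
(r,x,\chi)=k\Bigl(\tbinom{s+1}2-\tfrac{t^2}2,\ t,\ -1\Bigr),\qquad D=k^2s(s+1),\qquad (h^0,h^1)=k(s,s+1).
\end{equation}
We say that $G$ \emph{belongs to} $p_s^-$.

For the second kind, assume $e<1$. Then $\epsilon$ is computed by an integral curve $\Gamma$, by \cite[Proposition 5.1.9]{Laz04}. Its normalization has positive genus, so it carries stable bundles of every rational slope. Let $N$ be the push-forward of such a bundle, of rank $k$. It is a stable one-dimensional sheaf with $k\mult_0\Gamma$ generators at $0$. So $G=\Psi N$ satisfies
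\begin{equation}\label{eq:second} \chi=0,\qquad h^0=h^1=x/e, \end{equation}
and $r/x$ takes a dense set of real values. We say that $G$ belongs to $q$.

\begin{Prop}\label{prop:sharp}
Let $G$ be one of these objects, and let $\kappa(\alpha)=2\sqrt{\nu_\alpha(G)^2+\alpha^2}/\alpha^2$. If the generator to which $G$ belongs spans an extremal ray of $P(\kappa(\alpha))$, then $G$ is $\sigma_\alpha$-semistable. If $r>0$ and this generator spans an extremal ray of $P(r/x)$, then $G$ is a slope-semistable torsion-free sheaf.
\end{Prop}
\begin{proof}
We have
\[ x^2\kappa(\alpha)^2=\frac{4\chi^2}{\alpha^4}+\frac{2(x^2+D)}{\alpha^2}+r^2, \]
so $\kappa(\alpha)$ decreases to $\abs r/x$ as $\alpha$ increases. By Lemma \ref{lem:cone}(\ref{co:extremal}) and Proposition \ref{prop:standard}(\ref{st:large}), the second claim follows from the first.

The object $G$ is semistable for small $\alpha$, by Propositions \ref{prop:standard}(\ref{st:large}) and \ref{prop:FM}. If it belongs to $p_0^-$, then $D=0$ and we are done. Otherwise both $h^0(G)$ and $h^1(G)$ are positive. Suppose that $G$ is not $\sigma_\alpha$-semistable. Then at some $\alpha_0<\alpha$ it is semistable and has a subobject $F$ of the same phase and non-proportional class. The objects $F$, $G$ and $G/F$ are of the same type, with $\kappa=\kappa(\alpha_0)>\kappa(\alpha)$. By \eqref{eq:identity}, \eqref{eq:first} and \eqref{eq:second}, the vector $p(G)$ is a multiple of the generator to which $G$ belongs. This generator is still extremal, by Lemma \ref{lem:cone}(\ref{co:extremal}).

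The long exact cohomology sequence gives
\[ p(F)+p(G/F)=p(G)+j\,(0,1,1)\quad\text{with }j\ge0. \]
Both terms on the left lie in $P(\kappa)$ by Theorem \ref{thm:technical}. So does $p(G)-(0,1,1)$, by Lemma \ref{lem:cone}(\ref{co:down}). Extremality forces $j=0$, and then it forces $p(F)$ to be proportional to $p(G)$. But $\xi$ and $\chi$, together with the equation $w=0$, determine the class. So the classes of $F$ and $G$ are proportional, a contradiction.
\end{proof}

\section{Conclusion}

We can now prove the three theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemma \ref{lem:types}(\ref{ty:bridgeland}), Theorem \ref{thm:technical} applies. It shows in particular that $\xi\ge0$, so $\xi=\sqrt{D+\kappa^2\chi^2}$ by \eqref{eq:identity}. This proves the first claim.

For the objects in \eqref{eq:first}, the slope $\nu_\alpha$ is a continuous function of $t$ that runs from $-\infty$ to $+\infty$. For those in \eqref{eq:second}, it equals $-\alpha^2r/2x$. In both cases the slopes that occur are dense in $\R$. Extremality is an open condition, so Proposition \ref{prop:sharp} proves the converse for $p_s^-$ and $q$. The functor $G\mapsto G^\vee[1]$ changes the sign of $\nu_\alpha$ and exchanges $h^0$ with $h^1$. This gives the converse for $p_s^+$.
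\end{proof}

Combining Theorem \ref{thm:technical} with Lemma \ref{lem:cone}(\ref{co:linear}) and \eqref{eq:identity}, we see that every object of type $(A,B)$ satisfies
\begin{equation}\label{eq:linear}
h^0(G)\le\frac{x+2B\chi}{c},\qquad\text{where}\quad\frac1c=\max\Bigl\{\frac1{2\kappa},\ \frac1e,\ \frac{\kappa+\sqrt{\kappa^2+2}}2\Bigr\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}]
The upper bound is \eqref{eq:linear} with $B=0$, $\kappa=1/m$ and $x=mr$. It remains to show that it is attained for a dense set of slopes. We may discard the finitely many $m$ for which two of the numbers $2\kappa$, $e$, $y_1-y_0$ coincide.

If $c=2\kappa$, we use semihomogeneous bundles with $c_1$ proportional to $H$; they have $h^0=\chi=rm^2/2$. If $c=e$, then $e<1$, because $\min\{2\kappa,\,y_1-y_0\}\le1$. The generator $q$ is extremal, so by Proposition \ref{prop:sharp} the objects \eqref{eq:second} with $r/x=1/m$ are slope-semistable sheaves with $h^0=x/c$. If $c=y_1-y_0$, then $p_1^-$ is extremal. We use the objects \eqref{eq:first} with $s=1$ and $\frac1t-\frac t2=\frac1m$. This equation says $t=y_1-y_0$, and so again $h^0=x/c$.
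\end{proof}

From now on $C\subset X$ is a smooth curve of genus $g\ge2$ and class $H$. For $0<\mu<2g-2$, put $m=\mu/T$ and $u=T/(T-m)$, and define
\[ \psi(\mu):=\max\Bigl\{\frac{m^2}2,\ \frac{um}e,\ \frac{u^2+\sqrt{u^4+2u^2m^2}}2\Bigr\}. \]
For a bundle $E$ on $C$ we write $\lambda(E):=h^0(E)/\rk E$.

\begin{Prop}\label{prop:psi}
Every semistable bundle $E$ of slope $0<\mu<2g-2$ satisfies $\lambda(E)\le\psi(\mu)$. For $\mu\in I$ we have $\psi(\mu)=\mu^2/(4g-4)>2$. The function $\psi$ is strictly increasing and strictly convex, and
\[ \pi(\mu):=\frac{\psi(\mu)-1}\mu \]
is strictly increasing.
\end{Prop}
\begin{proof}
We apply \eqref{eq:linear} to $i_*E$, using Proposition \ref{prop:firstwall}. Here $\kappa=u/m$ and $x+2B\chi=um\rk E$, which gives the first claim. The condition $\mu\in I$ is equivalent to $2\kappa<e$. It implies $\kappa<\frac12$, and so $c=2\kappa$ by \eqref{eq:ys}, and $m>1/\kappa>2$.

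The functions $m^2$, $u^2$ and $um=T(u-1)$ are positive, strictly increasing and strictly convex. The Euclidean norm of a vector of non-negative convex functions is convex. Hence all three terms of $\psi$ are strictly increasing and strictly convex. The last claim follows, since $\psi(\mu)\to1$ as $\mu\to0$.
\end{proof}

The following is a form of Butler's lemma \cite[Section 1]{But}. It holds on any smooth curve.

\begin{Lem}\label{lem:butler}
Let $E$ be semistable with $\lambda(E)>1$. Then there is a semistable bundle $F$ with
\[ 0<\mu(F)\le\frac{\mu(E)}{\lambda(E)-1}\qquad\text{and}\qquad\frac{\lambda(F)-1}{\mu(F)}\ge\frac1{\mu(E)}. \]
\end{Lem}
\begin{proof}
Write $\mu=\mu(E)$, which is non-negative. Let $M$ be the kernel of the evaluation map $H^0(E)\otimes\cO_C\to E$, and let $n'\le\rk E$ be the rank of its image. Then
\[ \mu(M)\ge-\frac{\mu n'}{h^0(E)-n'}\ge-\frac{\mu}{\lambda(E)-1}. \]
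Let $F^\vee\subset M$ be the first step of the Harder-Narasimhan filtration. The bundle $F$ is globally generated, and it is non-trivial because $H^0(M)=0$. So $0<\mu(F)\le-\mu(M)$, which proves the first claim.

Let $W\subset H^0(E)$ be the smallest subspace with $F^\vee\subset W\otimes\cO_C$; then $\dim W\le h^0(F)$. Let $M_W$ and $E_W$ be the kernel and image of $W\otimes\cO_C\to E$. We have $F^\vee\subset M_W\subset M$, and the maximal slope of $M$ is $-\mu(F)<0$. Hence $\deg M_W\le-\deg F$. It follows that
\[ \deg F\le\deg E_W\le\mu\rk E_W\le\mu\,(h^0(F)-\rk F), \]
which is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The upper bound on $I$ is part of Proposition \ref{prop:psi}. Let $0<\mu<2g-2$ be rational, and let $U$ be a semihomogeneous bundle with $c_1(U)/\rk U=\frac{\mu}{2g-2}H$. Then $U|_C$ is semistable of slope $\mu$. As $H^0(U(-C))=0$, we obtain
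\begin{equation}\label{eq:restriction} \lambda(U|_C)\ge\frac{\chi(U)}{\rk U}=\frac{\mu^2}{4g-4}. \end{equation}
This proves the formula on $I$, and the existence statement.

Now suppose that $E$ has rank $n$ and slope $\mu\in I$, and attains the bound. We go through the proof of Theorem \ref{thm:technical} for $G=i_*E$. Since $c=2\kappa$, the linear form $\ell=\xi-\kappa(a+b)$ is non-negative on $P(\kappa)$, and it vanishes on $p(G)$. So equality holds throughout \eqref{eq:abel}, and $\ell(\xi_i,a_i,b_i)=0$ for all $i$. As $2\kappa<e$, no $\chi_i$ is zero. Therefore
\[ z_i-\kappa\bigl(2f_{s_i}(z_i)+1\bigr)=0. \]
The function $z-\kappa(2f_s(z)+1)$ is concave. At $z=y_j$, for $j=s-1$ and $j=s$, its value is $y_j-\kappa(2j+1)$. This is zero for $j=0$, and positive for $j\ge1$ because $\kappa<\frac12$. Hence $z_i=y_0$ for all $i$; that is, $\tau_i\in\{\frac m2,-\frac{m'}2\}$.

It follows that $l=2$, with $\theta_1=1$ and $\theta_2=-1$, and then \eqref{eq:abel} gives $w_1=w_2=0$. So $G_1$ and $G_2$ are $\sigma_\alpha$-semistable of the same slope as $G$, for $\alpha^2=mm'$. Their classes are $n(1,m,\frac{m^2}2)$ and $-n(1,-m',\frac{m'^2}2)$.

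The subobject $U:=G_1$ is a sheaf without zero-dimensional subsheaves. By Proposition \ref{prop:standard}(\ref{st:ends}), it is torsion-free and slope-semistable. Since $D(U)=0$, the Hodge index theorem and Bogomolov's inequality show that $U$ is a semihomogeneous bundle with $c_1$ proportional to $H$. The same proposition, together with $x_2+m'r_2=0$, shows that $\cH^0(G_2)$ is zero-dimensional. Thus $U|_C\to E$ is a generically surjective map between bundles of the same rank and degree, and so it is an isomorphism.

For uniqueness, let $U'$ be another such bundle with $U'|_C\cong E$. The semihomogeneous bundle $U^\vee\otimes U'(-C)$ has $c_1/r=-H$, so its $H^1$ vanishes. Hence the isomorphism $U|_C\cong U'|_C$ extends to a map $U\to U'$. Its determinant is a non-zero section of a numerically trivial line bundle, so this map is an isomorphism.

It remains to treat $J$. Let $\bar\mu\in I$ and $\mu=1/\pi(\bar\mu)\in J$. With $\bar\lambda=\bar\mu^2/(4g-4)$, the number $\lambda=1+\mu/\bar\mu=\bar\lambda/(\bar\lambda-1)$ satisfies $\lambda(\lambda-1)=\mu^2/(4g-4)$. So it is the value claimed in the theorem.

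Suppose that a semistable bundle $E$ of slope $\mu$ had $\lambda(E)>\lambda$. Lemma \ref{lem:butler} would give a semistable bundle $F$ with $0<\mu(F)<\bar\mu$ and
\[ \pi(\mu(F))\ge\frac{\lambda(F)-1}{\mu(F)}\ge\frac1\mu=\pi(\bar\mu). \]
This contradicts Proposition \ref{prop:psi}, and proves the upper bound.

Finally, let $\bar\mu$ be rational, and let $\bar E$ be a semistable bundle of slope $\bar\mu$ with $\lambda(\bar E)=\bar\lambda$. Applying Lemma \ref{lem:butler} to $\bar E$ gives a semistable bundle $F$ with
\[ 0<\mu(F)\le\mu,\qquad\frac{\lambda(F)-1}{\mu(F)}\ge\frac1{\bar\mu}. \]
Applying it to $F$ gives a semistable bundle $F'$ with
\[ 0<\mu(F')\le\frac{\mu(F)}{\lambda(F)-1}\le\bar\mu,\qquad\pi(\mu(F'))\ge\frac1{\mu(F)}\ge\pi(\bar\mu). \]
Since $\pi$ is strictly increasing, all these weak inequalities are equalities. So $\mu(F)=\mu$ and $\lambda(F)=\lambda$. The bound is thus attained on a dense subset of $J$.
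\end{proof}

\section{The primitive linear system}\label{sect:primitive}

We end with the setting of \cite{BL}, where $C$ generates $\NS(X)$. Then $\widehat H$ generates $\NS(\hX)$, and $T-1<\epsilon\le T$ by \cite{Ste}, where $T=\sqrt{2g-2}$. The endpoints of $I$ are $(g-1)\bigl(1\pm\sqrt{1-8/\epsilon}\bigr)$. Therefore
\[ J=\bigl(2+O(1/T),\ 2T+O(1)\bigr),\qquad I=\bigl(2T+O(1),\ 2g-2-2T+O(1)\bigr), \]
with absolute implied constants. So the complement of $J\cup I\cup(2g-2-J)$ in $[0,2g-2]$ has bounded length.

Recall that the Clifford index $\Cliff_n(C)$ is the minimum of $\mu(E)-2\lambda(E)+2$ over all semistable bundles $E$ of rank $n$ with $\mu(E)\le g-1$ and $\lambda(E)\ge2$.

\begin{Cor}
If $C$ generates $\NS(X)$ and $g\ge38$, then
\[ 2\sqrt{2g-2}-10\le\inf_n\Cliff_n(C)\le2\sqrt{2g-2}-2. \]
\end{Cor}
\begin{proof}
The upper bound follows from \eqref{eq:restriction}, by letting $\mu$ decrease to $2T$.

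For the lower bound, we first check that $\psi(2T-8)\le2$. Here $m=2-8/T$. The second term of $\psi$ is at most $2$, because $2e/u\ge2(1-\frac1T)(1-\frac2T)\ge m$. The third is at most $2$ if and only if $u^2(4+m^2)\le8$, and indeed
\[ \frac{4+m^2}8=1-\frac4T+\frac8{T^2}\le1-\frac{2m}T\le\frac1{u^2}. \]
So the bundles in question have $2T-8\le\mu\le g-1$. The function $\mu-2\psi(\mu)+2$ is concave. It is at least $2T-10$ at the left end of this interval, and it equals $\frac{T^2}4+2\ge2T-2$ at the right end.
\end{proof}

\begin{Rem}\label{rem:gap}
The two conics of Theorem \ref{main1} cross at $(\mu,\lambda)=(2T,2)$. The theorem cannot be extended to a neighbourhood of this slope, even when $e=1$ and $g$ is large. Let $L$ be a polarization of type $(1,2)$ that generates $\NS(X)$, and let $C\in\abs{kL}$ be a smooth curve through a base point $z$ of the pencil $\abs L$, with $k\ge3$. Then $T=2k$, and $L|_C(-z)$ has two sections and degree $2T-1$. At this slope both conics lie below $2$.
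\end{Rem}

\end{document}
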